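\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}

\title{Limit laws for linear eigenvalue statistics of generalized patterned random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the limit laws of linear eigenvalue statistics (LES) of generalized patterned random matrices, for general test functions and i.i.d.\ inputs that may be discrete. The only restriction on the pattern is that each input appears a bounded number of times in a row. Every limit is a linear series in copies of the input plus an independent Gaussian variable. For smooth test functions we prove this, with a rate, as soon as the variance diverges, and we show that it can fail for bounded variance. On the natural scale of the pattern, it holds at every growing bandwidth with four moments and a Lipschitz derivative. As applications, we obtain central limit theorems for Toeplitz, Hankel, band, anti-band and block matrices with non-polynomial test functions. For odd monomials we show that convergence of moments implies convergence in distribution, even when the moment problem is indeterminate.
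\end{abstract}

\section{Introduction}

A patterned random matrix is filled with independent variables that are repeated according to a fixed rule. The standard examples are the Toeplitz and Hankel matrices proposed by Bai \cite{Bai}. Their limiting spectral distributions were found by Bryc, Dembo and Jiang \cite{BDJ} and, in the Toeplitz case, by Hammond and Miller \cite{HM}. Bose and Sen \cite{BS} then developed a theory of limiting spectral distributions for general patterns.

Less is known about fluctuations. Chatterjee \cite{Ch09} proved a central limit theorem (CLT) for traces of powers of Gaussian Toeplitz matrices by a second order Poincar\'e inequality. Other Gaussian patterns were treated in the same way in \cite{AS,Raj}. For general inputs, Liu, Sun and Wang \cite{LSW} handled polynomial statistics of Toeplitz and Hankel matrices by the moment method.

The work closest to ours is that of Kumar, Maurya and Saha \cite{KMS}, continued in \cite{KMS-T}. They allow an arbitrary pattern. Their CLT covers even monomials, when the inputs have all moments and the variance is of order at least $N$, the size of the matrix. For odd monomials they compute the limiting moments, but these need not determine a law, so convergence in distribution is left open. The condition on the variance also excludes patterns whose fluctuations have a different order, such as Wigner matrices and many band and block matrices.

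In this paper we describe the fluctuations for general test functions and for all these patterns. The limit need not be Gaussian. We show that its only non-Gaussian component is the linear regression of the statistic on the inputs, and that the residual is asymptotically Gaussian and independent of that regression.

\subsection{Generalized patterned random matrices}

We use the model of \cite{KMS}. Let $\Delta\subseteq[N]^2$ be a non-empty symmetric set, and let $L$ be a symmetric \emph{link function} from $\Delta$ onto a set of labels, which we number $1,\dots,d$. Put
\[
A=\big(x_{L(i,j)}\one_\Delta(i,j)\big)_{i,j=1}^N .
\]
The objects $N,\Delta,L,d$ depend on an index $n$, and $N\to\infty$ as $n\to\infty$. The next two assumptions are in force throughout.

\begin{assumption}
There is a constant $B$ such that each label occurs at most $B$ times in each row.
\end{assumption}

\begin{assumption}
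The inputs $x_t$ are independent copies of a real random variable $x_\ast$ with mean zero and variance one, whose law does not depend on $n$.
\end{assumption}

Let $b\le N$ be an upper bound for the number of positions of $\Delta$ in a row. Let $m\le BN$ be an upper bound for the number of positions that carry the same label. We define
\[
X=\frac{A}{\sqrt b},\qquad s=\sqrt{\frac{Nm}{b}},\qquad \delta=\frac{s}{\sqrt b}.
\]
We call $s$ the \emph{natural scale}. The choice $b=N$, $m=BN$ is always allowed. It gives the normalization of \cite{KMS}, with $s=\sqrt{BN}$ and $\delta=\sqrt B$. For Wigner matrices we may take $m=2$, and then $s=\sqrt2$.

\subsection{Linear eigenvalue statistics}

For a real test function $f$, write
\[
F=\Tr f(X),\qquad F^\circ=F-\E F,\qquad \sigma^2=\var F,\qquad \tr=N^{-1}\Tr .
\]

\begin{definition}
Let $Z$ be a standard Gaussian variable independent of the inputs. For a square integrable function $F$ of the inputs, set
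\[
\alpha_t=\E[x_tF],\qquad G_F=\sum_t\alpha_tx_t+\Big(\var F-\sum_t\alpha_t^2\Big)^{1/2}Z .
\]
We denote by $\mathcal L$ the set of laws of $\sum_{j\ge1}c_jx_j+\gamma Z$, where $\sum_j c_j^2<\infty$ and $\gamma\ge0$.
\end{definition}

If $f''(y)=\int e^{i\xi y}\nu(d\xi)$ for a complex measure $\nu$, we put
\[
\|f\|_*=\int(1+\xi^2)\,|\nu|(d\xi).
\]
By the Cauchy--Schwarz inequality, $\|f\|_*\le C\|f''\|_{H^3}$.

\subsection{Main results: LES for general test functions}

The inequality in our first theorem holds for each matrix and requires no information about the variance.

\begin{theorem}\label{thm:main}
Suppose $\E x_\ast^8<\infty$ and $\|f\|_*<\infty$. For every $\theta\in\R$,
\begin{equation}\label{eq:main}
\big|\E e^{i\theta F^\circ}-\E e^{i\theta G_F}\big|\le C\,\|f\|_*\,\delta\,|\theta|\,(1+\theta^2\sigma^2),
\end{equation}
where $C$ depends only on $B$ and the law of $x_\ast$. If $\|f\|_*\delta/\sigma\to0$, where $f$ may depend on $n$, then:
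\begin{enumerate}[(i)]
\item every subsequential limit law of $F^\circ/\sigma$ belongs to $\mathcal L$;
\item $F^\circ/\sigma\stackrel{d}{\to}N(0,1)$ if and only if $x_\ast$ is Gaussian or $\max_t|\alpha_t|/\sigma\to0$.
\end{enumerate}
Statements (i) and (ii) also hold for a fixed polynomial $f$, provided $x_\ast$ has all moments and $\sigma\ge\delta N^c$ for some $c>0$.
\end{theorem}

In the normalization $A/\sqrt N$, a fixed smooth statistic is thus covered whenever its variance tends to infinity, however slowly. The rate is $1/\sigma$. On the natural scale we can weaken the hypotheses on both the inputs and the test function.

\begin{theorem}\label{thm:rough}
Suppose $b\to\infty$, $f$ is fixed, and one of the following holds:
\begin{enumerate}[(a)]
\item $\E x_\ast^4<\infty$ and $f'$ is Lipschitz;
\item the law of $x_\ast$ satisfies a Poincar\'e inequality, and $f'$ is continuous with polynomial growth.
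\end{enumerate}
Then $\sigma=O(s)$, and $\E e^{i\theta F^\circ/s}-\E e^{i\theta G_F/s}\to0$ for every $\theta$. Every subsequential limit law of $F^\circ/s$ belongs to $\mathcal L$.
\end{theorem}

The next theorem gives conditions for a non-degenerate Gaussian limit that can be checked by counting labels.

\begin{theorem}\label{thm:normal}
Assume the hypotheses of Theorem \ref{thm:rough}.
\begin{enumerate}[(i)]
\item If $f$ is even or $m=o(N)$, then $\max_t|\alpha_t|=o(s)$.
\item Suppose that $dm=O(Nb)$, that $x_\ast$ is not supported on two points, and that
\begin{equation}\label{eq:virial}
\liminf_n|\E\tr Xf'(X)|>0 .
\end{equation}
Then $\liminf_n\sigma/s>0$. Condition \eqref{eq:virial} holds if $\#\Delta\ge cNb$ for some $c>0$ and $yf'(y)>0$ for all $y\ne0$.
\end{enumerate}
Under the conditions of both (i) and (ii), $F^\circ/\sigma\stackrel{d}{\to}N(0,1)$.
\end{theorem}

Our last theorem removes the determinacy assumption in \cite[Remark 7(b)]{KMS}. Its hypothesis is the conclusion of \cite[Theorem 6]{KMS}.

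\begin{theorem}\label{thm:odd}
Let $b=N$, let $x_\ast$ have all moments, and let $F=\Tr X^k$ for a fixed $k$. If every moment of $F^\circ/\sqrt N$ converges, then $F^\circ/\sqrt N$ converges in distribution. The limit has the form $\sum_jc_jx_j+\gamma Z$ with all $c_j\ge0$.
\end{theorem}

\begin{remark}
(a) Every $c_j\ge 0$ and $\gamma\ge0$ with $\sum_jc_j^2+\gamma^2=1$ occur in Theorem \ref{thm:main}. Indeed, for $f(y)=y$ the statistic is a weighted sum of inputs, and the labels on the diagonal can be chosen to give any integer weights with sum at most $N$.

(b) If $\sigma/\delta$ stays bounded, limits outside $\mathcal L$ occur. See Proposition \ref{prop:hankel}.

(c) The choice $f(y)=y^2$ shows that four moments are needed in Theorem \ref{thm:rough}. It also shows that Theorem \ref{thm:normal}(ii) fails for random signs. For $A=x_1I$, $b=N$ and $f(y)=|y|$ we get $F=\sqrt N|x_1|$. So Theorem \ref{thm:rough}(b) does not extend to all Lipschitz functions.

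(d) We do not treat discontinuous test functions. We also make no claim that $\sigma/s$ converges, since the patterns for different $n$ may be unrelated.
\end{remark}

\subsection{Applications of our work}

Theorem \ref{thm:normal} applies to every pattern with $O(N)$ inputs that fills a positive fraction of the matrix. It applies to band and anti-band Wigner, Toeplitz and Hankel matrices at every growing bandwidth, and to block patterns with no relation between the number of blocks and their size. For the full Toeplitz and Hankel matrices we also compute the non-Gaussian part of the limit. These results are in Section \ref{sec:appl}.

\subsection{Technical overview}

We regard $F$ as a smooth function of the inputs and subtract its mean linear part and its mean diagonal quadratic part. The remainder is almost affine in each coordinate. We then reveal the inputs in random order and show that the characteristic function nearly solves the Gaussian differential equation.

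The use of the operator norm of the Hessian is due to Chatterjee \cite{Ch09}. Normal approximations for non-Gaussian product measures appear in \cite{Ch08,ERTZ}, and removal of the linear part is familiar from second order concentration \cite{GS}. The matrix parameters in Section \ref{sec:prelim} are of the kind used in \cite{BvH}. Enlarging the class of test functions through a variance bound is a standard device \cite{AZ,Shc}.

Section \ref{sec:prelim} contains preliminary estimates. In Section \ref{sec:proofs} we deduce the four theorems from two propositions, which are proved in Section \ref{sec:props}.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. For a random vector, $\var Y=\E|Y-\E Y|^2$. The symbols $\E_t$ and $\var_t$ refer to the $t$-th variable alone. The Efron--Stein inequality states that $\var Y\le\sum_t\E\var_tY$. The vector $x^t$ is obtained from $x$ by setting its $t$-th coordinate to zero.

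\subsection{Derivatives of the statistic}

Write $X=P(x)=\sum_tx_tP_t$, where $\sqrt b\,P_t$ is the indicator matrix of the label $t$. Put
\[
h_t=\|P_t\|_{\HS}^2,\qquad r=B/\sqrt b,\qquad v^2=m/b .
\]
The $P_t$ have disjoint supports, and the norm of a non-negative symmetric matrix is at most its largest row sum. Hence
\begin{equation}\label{eq:param}
\|P_t\|\le r,\quad \Big\|\sum_tP_t^2\Big\|\le B,\quad \|P(u)\|_{\HS}\le v|u|,\quad \sum_th_t\le N,\quad \sum_th_t^2\le Nv^2=s^2 .
\end{equation}
If $\E x_\ast^{2k}<\infty$, then
\begin{equation}\label{eq:mom}
\E\tr X^{2k}\le C_k .
\end{equation}
To see this, note that a closed walk contributes only if each of its labels is repeated. For each coincidence pattern of labels there are at most $Nb^kB^{2k}$ such walks.

We use three standard facts about matrix functions. For $f\in C^1$, the gradient of $X\mapsto\Tr f(X)$ is $f'(X)$. This map is convex if $f$ is convex. A $1$-Lipschitz function is $1$-Lipschitz on symmetric matrices in the Hilbert--Schmidt norm. The first fact and \eqref{eq:param} give
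\begin{equation}\label{eq:grad}
|\nabla F|^2\le s^2\tr f'(X)^2 .
\end{equation}

\begin{lemma}\label{lem:deriv}
Let $\|f\|_*\le1$, and let $\partial_u$ be the derivative in the direction $u\in\R^d$. At every point of $\R^d$,
\begin{gather}
|\nabla\partial_uF|\le v\|P(u)\|_{\HS},\qquad \sum_t(\partial_t^2\partial_uF)^2\le Bv^2\|P(u)\|_{\HS}^2,\label{eq:d1}\\
|\partial_t^2F|\le h_t,\qquad|\partial_t^3F|\le rh_t,\qquad|\partial_t^3\partial_lF|\le r^2h_t,\label{eq:d2}\\
|\nabla\partial_t^2F|^2\le v^2r^2h_t,\qquad\sum_l(\partial_l^2\partial_t^2F)^2\le Bv^2r^2h_t .\label{eq:d3}
\end{gather}
\end{lemma}

\begin{proof}
We have $f'(y)=f'(0)+\int(e^{i\xi y}-1)(i\xi)^{-1}\nu(d\xi)$. By Duhamel's formula, for $2\le k\le4$ the derivative of $\Tr f(X)$ in the directions $H_1,\dots,H_k$ equals
\[
\int\nu(d\xi)(i\xi)^{k-2}\sum_\pi\int\Tr\big(H_1e^{i\xi\tau_1X}H_{\pi(2)}e^{i\xi\tau_2X}\cdots H_{\pi(k)}e^{i\xi\tau_kX}\big)\,d\tau .
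\]
Here $\pi$ runs over the permutations of $\{2,\dots,k\}$, and $\tau$ runs over the simplex $\tau_j\ge0$, $\sum_j\tau_j=1$, of volume $1/(k-1)!$. The total mass is at most one. So it suffices to prove each bound for a single trace with fixed unitary factors.

For the first bound in \eqref{eq:d1}, all of \eqref{eq:d2}, and the first bound in \eqref{eq:d3}, estimate two factors in Hilbert--Schmidt norm and the others in operator norm. For the two remaining bounds, use
\[
\sum_l|\Tr(P_lM_1P_lM_2)|^2\le v^2\|M_1\|^2\sum_l\|P_lM_2\|_{\HS}^2\le Bv^2\|M_1\|^2\|M_2\|_{\HS}^2 .
\]
By cyclicity we may assume that $M_2$ contains $P(u)$ in the case of \eqref{eq:d1}, and a factor $P_t$ in the case of \eqref{eq:d3}.
\end{proof}

Set $J_t=\partial_tF(x^t)$ and $K_t=\partial_t^2F(x^t)$. Both are independent of $x_t$. For $\|f\|_*\le1$, Taylor's formula and \eqref{eq:d2} give
\begin{equation}\label{eq:taylor}
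\begin{aligned}
F(x)&=F(x^t)+J_tx_t+\tfrac12K_tx_t^2+O\big(h_tx_t^2\min(1,r|x_t|)\big),\\
\partial_tF(x)&=J_t+K_tx_t+O(rh_tx_t^2),\qquad \partial_t^2F(x)=K_t+O(rh_t|x_t|).
\end{aligned}
\end{equation}
Let $y$ be another i.i.d.\ sequence with mean zero and variance one, and suppose both sequences have finite third moments. Exchanging one coordinate at a time, as in Lindeberg's method, and using \eqref{eq:d2}, we obtain
\begin{equation}\label{eq:lind}
|\E\partial_lF(x)-\E\partial_lF(y)|\le C\|f\|_*\sum_tr^2h_t\le C\|f\|_*N/b .
\end{equation}

\subsection{The approximating variable}

\begin{lemma}\label{lem:limit}
Let $\E|x_\ast|^3<\infty$, and let $\beta_n>0$ be such that $\sigma/\beta_n$ is bounded. List the $\alpha_t$ as $\alpha_{(1)},\alpha_{(2)},\dots$ in order of decreasing absolute value, padded with zeros. Every subsequence has a further subsequence along which $\sigma/\beta_n\to\sigma_\infty$ and $\alpha_{(j)}/\beta_n\to c_j$ for all $j$. Along it,
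\[
G_F/\beta_n\stackrel{d}{\longrightarrow}\sum_jc_jx_j+\Big(\sigma_\infty^2-\sum_jc_j^2\Big)^{1/2}Z .
\]
\end{lemma}

\begin{proof}
The subsequence comes from a diagonal argument. Since $|\alpha_{(j)}|\le\sigma/\sqrt j$, replacing the inputs with $j>M$ by standard Gaussians changes the characteristic function of $G_F/\beta_n$ by at most
\[
C|\theta|^3\beta_n^{-3}\sum_{j>M}|\alpha_{(j)}|^3\le C|\theta|^3M^{-1/2}.
\]
Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\tilde x_t=T(x_t)$ have mean zero and variance one, with $\|x_t-\tilde x_t\|_2\le\varepsilon$. Let $\tilde F$ be a square integrable function of $\tilde x$, and form $G_{\tilde F}$ from the inputs $\tilde x$ and the same $Z$. Then
\[
\|G_F-G_{\tilde F}\|_2\le2\|F^\circ-\tilde F^\circ\|_2+4\varepsilon\sigma .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ and $\tilde\Pi$ be the orthogonal projections in $L^2$ onto the spans of the $x_t$ and of the $\tilde x_t$. The spaces $\operatorname{span}(x_t,\tilde x_t)$ are mutually orthogonal, so $\|\Pi-\tilde\Pi\|\le2\varepsilon$. Now use $G_F=\Pi F^\circ+\|(1-\Pi)F^\circ\|_2Z$.
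\end{proof}

\section{LES for independent inputs}\label{sec:proofs}

\subsection{General setup}

The theorems rest on two propositions. The first does not involve matrices.

\begin{proposition}\label{prop:core}
Let $\E x_\ast^8<\infty$, $F\in C^4(\R^d)$ and $\sigma^2=\var F(x)$. Suppose there are numbers $\varepsilon_t\ge0$ and $\rho>0$ with $\sum_t\varepsilon_t^2\le\rho^2$ such that, everywhere on $\R^d$,
\[
\|\nabla^2F\|\le\rho,\qquad|\nabla\partial_t^2F|\le\varepsilon_t,\qquad\sum_l(\partial_l^2\partial_t^2F)^2\le\varepsilon_t^2 .
\]
Then, with $C$ depending only on the law of $x_\ast$,
\begin{gather}
\big|\E e^{i\theta F^\circ}-\E e^{i\theta G_F}\big|\le C\rho|\theta|(1+\theta^2\sigma^2),\label{eq:core}\\
\max_t|\alpha_t-\E\partial_tF|\le C\rho .\label{eq:alpha}
\end{gather}
\end{proposition}

The second reduces Theorem \ref{thm:rough} to smooth test functions and bounded inputs.

\begin{proposition}\label{prop:approx}
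Under the hypotheses of Theorem \ref{thm:rough}, $\sigma=O(s)$. Moreover, the following hold for each $\varepsilon>0$.
\begin{enumerate}[(i)]
\item There is a function $\tilde f$ with $\|\tilde f\|_*<\infty$, even if $f$ is even, such that for all $n$,
\[
\var\Tr(f-\tilde f)(X)\le\varepsilon^2s^2,\qquad\E\tr(f'-\tilde f')^2(X)\le\varepsilon^2 .
\]
\item There is a bounded function $T$ such that $\tilde x_t=T(x_t)$ has mean zero and variance one, $\|x_t-\tilde x_t\|_4\le\varepsilon$, and for all large $n$,
\[
\var\big(\Tr\tilde f(P(x))-\Tr\tilde f(P(\tilde x))\big)\le\varepsilon^2s^2 .
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:rough}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $m\le BN$, we have $v^2\le\sqrt B\,\delta$. Also $\sum_tBv^2r^2h_t\le B^3\delta^2$. By Lemma \ref{lem:deriv}, Proposition \ref{prop:core} applies with $\rho=B^{3/2}\|f\|_*\delta$. This gives \eqref{eq:main}.

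Replace $\theta$ by $\theta/\sigma$. If $\|f\|_*\delta/\sigma\to0$, then $F^\circ/\sigma$ and $G_F/\sigma$ have the same subsequential limits, and Lemma \ref{lem:limit} gives (i). Cram\'er's theorem \cite{Luk} says that if a sum of two independent variables is Gaussian, then both are. So for non-Gaussian $x_\ast$, the limit in Lemma \ref{lem:limit} is Gaussian exactly when $c_1=0$. This proves (ii).

Now let $f$ be a polynomial of degree $k$. Choose $\chi\in C_c^\infty$ with values in $[0,1]$ and equal to one on $[-1,1]$. For $\varepsilon>0$ set $f_N(y)=f(y)\chi(y/N^\varepsilon)$. For each $j\ge k$, \eqref{eq:mom} gives
\begin{equation}\label{eq:cut}
\|f_N\|_*\le CN^{\varepsilon(k+1)},\qquad\E|\Tr(f-f_N)(X)|^2\le C_jN^{2-2\varepsilon(j-k)} .
\end{equation}
The last quantity is smaller than any power of $N$, while $\sigma\ge\delta\ge N^{-1/2}$. Take $\varepsilon(k+1)<c$ and apply the result to $f_N$. By Lemma \ref{lem:cont} with $\tilde x=x$, the conclusions pass to $f$.
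\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Fix $\varepsilon>0$ and let $\tilde F=\Tr\tilde f(P(\tilde x))$ be given by Proposition \ref{prop:approx}. By Lemma \ref{lem:cont}, for large $n$,
\begin{equation}\label{eq:close}
\|F^\circ-\tilde F^\circ\|_2+\|G_F-G_{\tilde F}\|_2\le C\varepsilon s ,
\end{equation}
with $C$ independent of $\varepsilon$. Since $\delta/s=b^{-1/2}\to0$, inequality \eqref{eq:main} shows that the characteristic functions of $\tilde F^\circ/s$ and $G_{\tilde F}/s$ differ by $o(1)$. Let $\varepsilon\to0$ and apply Lemma \ref{lem:limit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:normal}}

(i) With $\tilde F$ as in \eqref{eq:close}, we have $|\E x_tF-\E\tilde x_t\tilde F|\le C\varepsilon s$. So we may assume that $\|f\|_*<\infty$ and that $x_\ast$ is bounded. By \eqref{eq:alpha}, it is then enough to show that $a_t=\E\partial_tF$ is $o(s)$ uniformly in $t$.

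As $f'(y)^2\le C(1+y^2)$, we have $\E|f'(X)_{ij}|^2\le\E(f'(X)^2)_{ii}\le C$. Therefore
\[
|a_t|=|\E\Tr P_tf'(X)|\le Cm/\sqrt b=Cs\sqrt{m/N}.
\]
This settles the case $m=o(N)$. If $f$ is even, then $\partial_tF$ is odd, and \eqref{eq:lind} with $y$ distributed as $-x$ gives $|a_t|\le CN/b$. The geometric mean of the two bounds is $Csb^{-1/4}$.

(ii) Define
\begin{equation}\label{eq:psi}
\psi(y)=y^2-1-y\,\E x_\ast^3,\qquad\kappa=\E\psi(x_\ast)^2 .
\end{equation}
Then $\psi(x_\ast)$ is orthogonal to $1$ and to $x_\ast$, and $\E[x_\ast^2\psi(x_\ast)]=\kappa$. Since $x_\ast$ is not supported on two points, $\kappa>0$. First let $\|f\|_*<\infty$. By \eqref{eq:taylor} and dominated convergence,
\[
\E\Big[F\sum_t\psi(x_t)\Big]=\frac\kappa2\sum_t\E K_t+o(N),\qquad
\E\Tr Xf'(X)=\sum_t\E[x_t\partial_tF]=\sum_t\E K_t+o(N).
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:lower}
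\sigma\sqrt{\kappa d}\ge\frac\kappa2\,|\E\Tr Xf'(X)|-o(N).
\end{equation}
If $dm\le C_0Nb$, then $d\le C_0N^2/s^2$, and so
\[
\sigma/s\ge\tfrac12\sqrt{\kappa/C_0}\,|\E\tr Xf'(X)|-o(1).
\]
By Proposition \ref{prop:approx}(i), this inequality extends to every $f$ allowed in Theorem \ref{thm:rough}. Hence $\liminf\sigma/s>0$.

If $\#\Delta\ge cNb$, then $\E\tr X^2\ge c$. Since $\E\tr X^4\le C$, the mean spectral measure gives mass bounded away from zero to a fixed compact subset of $\R\setminus\{0\}$. This yields \eqref{eq:virial} when $yf'(y)>0$ for $y\ne0$. The last assertion follows from Theorem \ref{thm:rough} and Lemma \ref{lem:limit}. \qed

\subsection{Proof of Theorem \ref{thm:odd}}

The second moment converges, so $\sigma=O(\sqrt N)$. Let $F_N=\Tr f_N(X)$, with $f_N$ as in \eqref{eq:cut} and $\varepsilon(k+1)<1/2$. By \eqref{eq:main} and Lemmas \ref{lem:limit} and \ref{lem:cont}, every subsequential limit of $F^\circ/\sqrt N$ has the form
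\[
Y=\sum_jc_jx_j+\gamma Z,\qquad c_j=\lim\alpha_{(j)}/\sqrt N .
\]
Let $g$ be a standard Gaussian vector. Using \eqref{eq:cut}, \eqref{eq:alpha}, \eqref{eq:lind} and Gaussian integration by parts, we get, uniformly in $t$,
\[
\alpha_t=\E\partial_tF_N(g)+o(\sqrt N)=\E[g_t\Tr P(g)^k]+o(\sqrt N).
\]
The last expectation is that of a polynomial in $g$ with non-negative coefficients, so it is non-negative. Hence $c_1\ge c_2\ge\dots\ge0$.

By uniform integrability, all subsequential limits have the same moments. If $x_\ast$ is Gaussian, then so is $Y$, and we are done. Otherwise, infinitely many cumulants $\kappa_l$ of $x_\ast$ are non-zero. If not, the moments of $x_\ast$ would be the derivatives at zero of the exponential of a polynomial. That entire function would be the moment generating function, and Marcinkiewicz's theorem \cite{Luk} says that the polynomial then has degree at most two.

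For $l\ge3$, the $l$-th cumulant of $Y$ is $\kappa_l\sum_jc_j^l$. So $\sum_jc_j^l$ is independent of the subsequence for infinitely many $l$. Along these $l$ we have $c_1=\lim(\sum_jc_j^l)^{1/l}$. Subtracting $c_1^l$ determines $c_2$, and so on. The variance then determines $\gamma$. Thus all subsequential limits coincide. \qed

\section{Proofs of Propositions \ref{prop:core} and \ref{prop:approx}}\label{sec:props}

\subsection{A substitute for the Poincar\'e inequality}

\begin{lemma}\label{lem:poinc}
Let $\E x_\ast^4<\infty$, and let $Y$ be a vector-valued $C^2$ function on $\R^d$ with $|\partial_l^2Y|\le\gamma_l$ everywhere. Then
\[
\var Y(x)\le C\sum_l\big(\E|\partial_lY|^2+\gamma_l^2\big).
\]
\end{lemma}

\begin{proof}
Taylor's formula gives $\var_lY\le\E_l|Y(x)-Y(x^l)|^2\le2|\partial_lY(x^l)|^2+C\gamma_l^2$. Also $|\partial_lY(x^l)|\le|\partial_lY(x)|+\gamma_l|x_l|$. Apply the Efron--Stein inequality.
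\end{proof}

\subsection{Proof of Proposition \ref{prop:core}}

By scaling we take $\rho=1$. We may assume $|\theta|\le1$, because \eqref{eq:core} is trivial otherwise. The proof has four steps.

\medskip\noindent\textbf{Step I: Removing the linear and diagonal quadratic parts.} Put
\[
a_t=\E\partial_tF,\qquad q_t=\tfrac12\E\partial_t^2F,\qquad\ell_t=a_tx_t+q_t(x_t^2-1),\qquad\ell=\sum_t\ell_t,\qquad R=F^\circ-\ell .
\]
Then $R$, $\nabla R$ and $\partial_t^2R$ have mean zero, and $\|\nabla^2R\|\le2$. The third and fourth derivatives of $R$ are those of $F$. Lemma \ref{lem:poinc}, applied to $Y=(\partial_t^2R)_t$ with $\gamma_l=\varepsilon_l$, gives $\sum_t\E(\partial_t^2R)^2\le C$. Since $|\partial_t^3R|\le\varepsilon_t$, the numbers
\[
e_t=\|\partial_t^2R(x^t)\|_2+\varepsilon_t
\]
satisfy $\sum_te_t^2\le C$. Expanding $R$ and $\partial_tR$ in $x_t$ around zero, we find
\begin{equation}\label{eq:affine}
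\|R-\E_tR-x_t\E_t\partial_tR\|_2+\|\partial_tR-\E_t\partial_tR\|_2\le Ce_t .
\end{equation}

For $S\subseteq[d]$, let $Y_S$ be the result of integrating a function $Y$ over the inputs outside $S$. From now on $S$ is random and independent of $x$, and it contains each label independently with probability $p\in[0,1]$. Define
\[
D_t=R_{S\cup t}-R_{S\setminus t},\qquad u=(\nabla R)_S,\qquad\bar u_t=(\partial_tR)_{S\setminus t},\qquad\mathcal D(p)=\sum_t\E D_t^2 .
\]
Note that $\bar u_t$ is independent of $x_t$ and is a conditional expectation of $u_t$. By \eqref{eq:affine} and Jensen's inequality,
\begin{equation}\label{eq:Du}
\|D_t-x_t\bar u_t\|_2+\|u_t-\bar u_t\|_2\le Ce_t .
\end{equation}
In particular $\mathcal D^{1/2}$, $(\E|u|^2)^{1/2}$ and $(\E|\bar u|^2)^{1/2}$ differ by at most $C$. All constants below are uniform in $p$.

\medskip\noindent\textbf{Step II: Concentration of the conditional gradient.} We claim that for every deterministic $c\in\mathbb C^d$,
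\begin{equation}\label{eq:conc}
\Big\|\sum_tc_t\bar u_t\Big\|_2\le C|c|,\qquad\sum_t\E\bar u_t^4\le C(\mathcal D+1),\qquad\E\big||\bar u|^2-\mathcal D\big|\le C\sqrt{\mathcal D+1}.
\end{equation}

The function $\sum_tc_t\partial_tR$ has mean zero and gradient of length at most $2|c|$. Its second derivative in $x_l$ is at most $\varepsilon_l|c|$. By Lemma \ref{lem:poinc} its $L^2$ norm is at most $C|c|$, and the same holds for $\sum_tc_tu_t$. With \eqref{eq:Du}, this proves the first bound. It also shows that $\E u_t^2\le C$.

Next let $\Phi(u,u')$ be either the scalar product or the coordinatewise product $(u_tu'_t)_t$. In both cases $|\Phi(u,u')|\le|u||u'|$. We show that
\begin{equation}\label{eq:Phi}
\var\Phi(u,u)\le C(\E|u|^2+1).
\end{equation}
We apply the Efron--Stein inequality to the independent pairs $(x_l,\one_{l\in S})$. Until the end of this step, $\E_l$ and $\var_l$ refer to the $l$-th pair. Fix $l$ and put
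\[
u^0=(\nabla R)_{S\setminus l},\qquad w=(\partial_l\nabla R)_{S\setminus l},\qquad z=x_l\one_{l\in S},\qquad H=(\nabla^2R)_S .
\]
Then $|w|\le2$ and $\|H\|\le2$. Let $H_l$ be the $l$-th column of $H$. As $|\partial_l^2\nabla R|\le\varepsilon_l$, Taylor's formula gives
\begin{equation}\label{eq:ulin}
|u-u^0-zw|+|H_l-w|\le C\varepsilon_l(1+x_l^2),
\end{equation}
and the left side vanishes if $l\notin S$.

Write $Q(z)=\Phi(u^0+zw,u^0+zw)=Q_0+zQ_1+z^2Q_2$. Quadratic polynomials in $z$ satisfy a Poincar\'e inequality uniformly in $p$:
\[
\var_lQ(z)\le2p|Q_1|^2+2p\,\E x_\ast^4\,|Q_2|^2\le C\big(|Q_1|^2+4p|Q_2|^2\big)=C\,\E_l|Q'(z)|^2 .
\]
By \eqref{eq:ulin}, both $|\Phi(u,u)-Q(z)|$ and $|2\Phi(u,H_l)-Q'(z)|$ are at most $C\varepsilon_l(1+x_l^2)(|u^0|+1+x_l^2)$. Using the eighth moment, we obtain
\[
\var_l\Phi(u,u)\le C\,\E_l|\Phi(u,H_l)|^2+C\varepsilon_l^2(|u^0|^2+1).
\]
The sum $\sum_l|\Phi(u,H_l)|^2$ equals $|Hu|^2$ for the first choice of $\Phi$, and $\sum_tu_t^2\sum_lH_{tl}^2$ for the second. Both are at most $4|u|^2$. Also $\E|u^0|^2\le\E|u|^2$, because $u^0=\E_lu$. Summing over $l$ proves \eqref{eq:Phi}.

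With the coordinatewise product, \eqref{eq:Phi} and $\E u_t^2\le C$ give $\sum_t\E u_t^4\le C(\mathcal D+1)$. The second bound in \eqref{eq:conc} follows by Jensen's inequality. With the scalar product, \eqref{eq:Phi} and \eqref{eq:Du} give the third.

\medskip\noindent\textbf{Step III: Revealing the inputs.} For any function $\Psi$ of $S$, Russo's formula states that
\[
\frac{d}{dp}\E\Psi(S)=\sum_t\E[\Psi(S\cup t)-\Psi(S\setminus t)] .
\]
Applied to $R_S^2$, it gives $\int_0^1\mathcal D(p)\,dp=\var R$. Put
\[
W=\ell+R_S,\qquad W_t=\ell-\ell_t+R_{S\setminus t},\qquad\varphi(p)=\E e^{i\theta W}.
\]
The pair $(W_t,\bar u_t)$ is independent of $x_t$. Set
\[
y_t=\|\ell_t\|_2+\|D_t\|_2,\qquad V^2=\var\ell+\mathcal D(p)+1 .
\]
Then $\|W-W_t\|_2\le y_t$ and $\sum_ty_t^2\le2V^2$. With $g(y)=e^{i\theta y}-1-i\theta y$, Russo's formula gives $\varphi'(p)=I_1+I_2$, where
\[
I_1=i\theta\sum_t\E\big[e^{i\theta W_t}(e^{i\theta\ell_t}-1)D_t\big],\qquad I_2=\sum_t\E\big[e^{i\theta(W_t+\ell_t)}g(D_t)\big].
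\]
In $I_1$ we used that $D_t$ has mean zero in $x_t$.

We first estimate $I_1$. By \eqref{eq:Du}, replacing $D_t$ by $x_t\bar u_t$ costs at most $C\theta^2V$. The result is
\[
i\theta\sum_tc_t\,\E[e^{i\theta W_t}\bar u_t],\qquad c_t=\E[x_t(e^{i\theta\ell_t}-1)],\qquad|c_t|\le|\theta|y_t .
\]
Since $\|\bar u_t\|_2\le C$, replacing $W_t$ by $W$ costs at most $C|\theta|^3V^2$. What remains is at most $C\theta^2V$, by the first bound in \eqref{eq:conc}. Thus $|I_1|\le C(\theta^2V+|\theta|^3V^2)$.

In $I_2$ we make four replacements.
\begin{enumerate}[(1)]
\item Replace $D_t$ by $x_t\bar u_t$. As $|g(y)-g(y')|\le\theta^2(|y|+|y'|)|y-y'|$, the cost is at most $C\theta^2V$.
\item Replace $g(x_t\bar u_t)$ by $-\theta^2x_t^2\bar u_t^2/2$. The cost is at most $C|\theta|^3\sum_t\E|\bar u_t|^3\le C|\theta|^3V^2$, by the second bound in \eqref{eq:conc}.
\item Remove $\ell_t$ from the exponent, integrate over $x_t$, and replace $W_t$ by $W$. The cost is at most $C|\theta|^3\sum_t\|\bar u_t\|_4^2y_t\le C|\theta|^3V^2$. We are left with $-\frac12\theta^2\E[e^{i\theta W}|\bar u|^2]$.
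\item Replace $|\bar u|^2$ by $\mathcal D$. The cost is at most $C\theta^2V$, by the third bound in \eqref{eq:conc}.
\end{enumerate}
Altogether,
\[
\big|\varphi'(p)+\tfrac12\theta^2\mathcal D(p)\varphi(p)\big|\le C(\theta^2V+|\theta|^3V^2).
\]
Multiply by $\exp(-\frac12\theta^2\int_p^1\mathcal D)\le1$ and integrate over $p$. With $V_0^2=\var\ell+\var R+1$, this yields
\begin{equation}\label{eq:ode}
\big|\E e^{i\theta F^\circ}-e^{-\theta^2\var R/2}\,\E e^{i\theta\ell}\big|\le C(\theta^2V_0+|\theta|^3V_0^2).
\end{equation}

\medskip\noindent\textbf{Step IV: Identifying the coefficients.} With $\psi$ and $\kappa$ from \eqref{eq:psi}, write $\ell_t=a'_tx_t+q_t\psi(x_t)$, where $a'_t=a_t+q_t\E x_\ast^3$. Then $\var\ell=|a'|^2+\kappa|q|^2$. The orthogonality relations for $\psi$ give
\[
\E[e^{i\theta ax_\ast}\psi(x_\ast)]=O(\theta^2a^2),\qquad\E[e^{i\theta ax_\ast}(\psi(x_\ast)^2-\kappa)]=O(|\theta a|).
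\]
Expanding to second order in $\theta q_t$, and using $|q_t|\le1$, we get
\[
\big|\E e^{i\theta\ell_t}-e^{-\theta^2\kappa q_t^2/2}\,\E e^{i\theta a'_tx_t}\big|\le C|\theta|^3\big((a'_t)^2+q_t^2\big).
\]
If $\kappa>0$, these errors add up to at most $C|\theta|^3V_0^2$. If $\kappa=0$, the left side vanishes. So the bound \eqref{eq:ode} also holds for the difference between the characteristic functions of $F^\circ$ and of
\[
G'=\sum_ta'_tx_t+(\kappa|q|^2+\var R)^{1/2}Z .
\]

For $p=0$ we have $D_t=\E[R\,|\,x_t]$ and $\bar u_t=0$. By \eqref{eq:Du}, $R_1=\sum_t\E[R\,|\,x_t]$ therefore satisfies $\|R_1\|_2\le C$. In the decomposition
\[
F^\circ=\sum_ta'_tx_t+\sum_tq_t\psi(x_t)+(R-R_1)+R_1,
\]
the second and third terms are orthogonal to each other and to every $x_t$. It follows that
\[
|\alpha-a'|\le C,\qquad\|G_F-G'\|_2\le C,\qquad V_0\le\sigma+C .
\]
The first inequality gives \eqref{eq:alpha}. By the other two, the left side of \eqref{eq:core} is at most $C(|\theta|+\theta^2V_0+|\theta|^3V_0^2)\le C|\theta|(1+\theta^2\sigma^2)$. \qed

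\subsection{Proof of Proposition \ref{prop:approx}}

We begin with a variance bound whose right side is small when $g''$ is small in $L^1_{\mathrm{loc}}$.

\begin{lemma}\label{lem:var}
Let $\E x_\ast^4<\infty$ and let $g'$ be $1$-Lipschitz. Let $\phi$ be a convex function with $\phi'(y)=\int_0^y|g''|$. For every $\Lambda\ge1$,
\[
\var\Tr g(X)\le Cs^2\Big(\Lambda\,\E\tr\big[g'(X)^2+X\phi'(X)\big]+\omega(\Lambda)\Big).
\]
Here $C$ and $\omega$ depend only on the law of $x_\ast$, and $\omega(\Lambda)\to0$ as $\Lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Tr g(X)$ and $\Xi=\Tr\phi(X)$. Fix $t$, let $x'$ be $x$ with $x_t$ resampled, and put
\[
y=x'_t-x_t,\qquad\Omega_t=y\,\big(\partial_t\Xi(x')-\partial_t\Xi(x)\big),\qquad\omega(\Lambda)=\E[y^4\one_{y^2>\Lambda}]^{1/2}.
\]
The functions $\Xi\pm\Gamma$ are convex, so the increments of $\partial_t\Gamma$ in $x_t$ are dominated by those of $\partial_t\Xi$. As $\phi'$ is $1$-Lipschitz, both derivatives are $h_t$-Lipschitz in $x_t$. Hence
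\[
|\Gamma(x')-\Gamma(x)-y\,\partial_t\Gamma(x)|\le\Omega_t\le h_ty^2 .
\]
By symmetry, $\E\Omega_t=2\E[x_t\partial_t\Xi]$. Splitting according to whether $y^2\le\Lambda$, we get
\[
\sum_t\E\Omega_t^2\le\Lambda v^2\sum_t\E\Omega_t+\omega(\Lambda)^2\sum_th_t^2\le s^2\big(2\Lambda\,\E\tr X\phi'(X)+C\omega(\Lambda)\big).
\]
For the linear term, let $x''$ be a second independent resampling of $x_t$. On $\{y^2>\Lambda\}$ use $|\partial_t\Gamma(x)|\le|\partial_t\Gamma(x'')|+h_t|x_t-x''_t|$. Since $\partial_t\Gamma(x'')$ is independent of $y$, this gives
\[
\E[y^2\partial_t\Gamma(x)^2]\le(\Lambda+4)\,\E(\partial_t\Gamma)^2+Ch_t^2\omega(\Lambda).
\]
Sum over $t$, and apply \eqref{eq:grad} and the Efron--Stein inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
(i) Consider case (a). By scaling, assume $|f''|\le1/2$. Lemma \ref{lem:var} gives $\sigma=O(s)$. Choose functions $f_j$, even if $f$ is even, such that $f_j''\in C_c^\infty$, $|f_j''|\le1/2$, $f_j'(0)=f'(0)$, and $f_j''\to f''$ in $L^1_{\mathrm{loc}}$. For $g=f-f_j$ we have $|g'(y)|\le|\phi'(y)|\le|y|$. So for every $M>0$,
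\[
\E\tr g'(X)^2\le\E\tr X\phi'(X)\le M\sup_{|y|\le M}|\phi'(y)|+M^{-2}\,\E\tr X^4 .
\]
The supremum tends to zero as $j\to\infty$. Choose $\Lambda$, then $M$, then $j$ large in Lemma \ref{lem:var}, and take $\tilde f=f_j$.

In case (b), $x_\ast$ has all moments. The tensorized Poincar\'e inequality and \eqref{eq:grad} give $\var\Tr g(X)\le Cs^2\,\E\tr g'(X)^2$. With \eqref{eq:mom}, this shows $\sigma=O(s)$. Choose $\tilde f'\in C_c^\infty$, odd if $f'$ is odd, uniformly close to $f'$ on a large interval and dominated by a fixed polynomial. Then \eqref{eq:mom} gives (i).

(ii) In this part we write $F=\Tr\tilde f(P(\cdot))$, and constants may depend on $\tilde f$. Given $\eta\in(0,1)$, truncating and standardizing $x_\ast$ gives a bounded $T$ with $\|x_t-\tilde x_t\|_4\le\eta$. Let $\tilde J_t$ and $\tilde K_t$ be the analogues of $J_t$ and $K_t$ for $\tilde x$.

Since $r\to0$ and $\sum_th_t^2\le s^2$, the second moments of each remainder in \eqref{eq:taylor} add up over $t$ to $o(s^2)$. For the first remainder, this uses dominated convergence and $\E x_\ast^4<\infty$. The Efron--Stein inequality therefore gives
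\begin{equation}\label{eq:diff}
\var\big(F(x)-F(\tilde x)\big)\le C\sum_t\E\Big[(J_t-\tilde J_t)^2+(K_t-\tilde K_t)^2+\eta^2(J_t^2+K_t^2)\Big]+o(s^2).
\end{equation}
By \eqref{eq:grad}, \eqref{eq:d2} and \eqref{eq:taylor}, $\sum_t\E(J_t^2+K_t^2)\le Cs^2$. Integrating \eqref{eq:d1} along the segment from $x$ to $\tilde x$ gives
\[
\E|\nabla F(x)-\nabla F(\tilde x)|^2+\sum_t\E\big(\partial_t^2F(x)-\partial_t^2F(\tilde x)\big)^2\le Cv^2\,\E\|P(x-\tilde x)\|_{\HS}^2\le C\eta^2s^2 .
\]
The expansion of $\partial_t^2F$ in \eqref{eq:taylor} now yields $\sum_t\E(K_t-\tilde K_t)^2\le C\eta^2s^2+o(s^2)$. The expansion of $\partial_tF$ then yields the same bound for $J_t-\tilde J_t$. So \eqref{eq:diff} is at most $C\eta^2s^2+o(s^2)$, and we take $\eta$ small.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Classical patterned random matrices}

Take $b=N$, $m=BN$, and let $f$ and $x_\ast$ be as in Theorem \ref{thm:rough}. Then $dm=O(Nb)$ for every pattern with $O(N)$ inputs. This includes the Toeplitz, Hankel and circulant-type matrices and their palindromic and generalized versions. For the two main examples we determine the linear part of the limit.

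\medskip\noindent\textbf{(i) Toeplitz matrix.} Here $L(i,j)=|i-j|$. Let $\gamma_T$ be the limiting spectral distribution \cite{BDJ}. We claim that
\begin{equation}\label{eq:toep}
\frac{\alpha_0}{\sqrt N}\to\int f'\,d\gamma_T,\qquad\max_{t\ne0}\frac{|\alpha_t|}{\sqrt N}\to0 .
\end{equation}
Consequently every limit of $F^\circ/\sqrt N$ is $x_0\int f'\,d\gamma_T$ plus an independent Gaussian variable. Polynomial statistics were treated in \cite{LSW}.

By Proposition \ref{prop:approx}, \eqref{eq:alpha} and \eqref{eq:lind}, it suffices to prove \eqref{eq:toep} for smooth $f$ and Gaussian inputs, with $\E\Tr P_tf'(X)$ in place of $\alpha_t$. For $t=0$ this quantity is $\sqrt N\,\E\tr f'(X)$, which gives the first limit.

Let $t\ne0$. The measure $\gamma_T$ has subgaussian moments, so polynomials are dense in $L^2(\gamma_T)$. By \eqref{eq:grad} and convergence of moments, we may take $f'(y)=y^j$. For odd $j$ the expectation vanishes. For $j=2k$, Wick's formula gives $N^{-k-1/2}$ times a count of walks with displacement $\pm t$ whose steps agree in pairs up to sign. As $t\ne0$, some pair has equal signs, so the $k$ steps satisfy a non-trivial linear relation. There are $O(N^k)$ such walks, and the expectation is $O(N^{-1/2})$ uniformly in $t$.

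\medskip\noindent\textbf{(ii) Hankel matrix.} Here $L(i,j)=i+j$, and a closed walk of odd length is determined by its labels. So the same count is $O(N^k)$ for every $t$, and $\max_t|\alpha_t|=o(\sqrt N)$. Every limit of $F^\circ/\sqrt N$ is Gaussian, possibly degenerate.

Odd powers of the Hankel matrix have bounded variance, and it was shown in \cite{KMS-H} by moments that no Gaussian limit is possible in degree at least three. We add that a limit exists. It shows that the condition on the variance in Theorem \ref{thm:main} cannot be dropped.

\begin{proposition}\label{prop:hankel}
Let $X$ be the Hankel matrix with $b=N$, let $x_\ast$ have all moments, and let $k\ge3$ be odd. Then $\Tr X^k$ converges in distribution to a sum of multiple Wiener integrals of top degree $k$. The limit does not depend on the law of $x_\ast$. For Gaussian inputs it does not belong to $\mathcal L$.
\end{proposition}

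\begin{proof}
Read indices cyclically. The equations $i_j+i_{j+1}=t_j$ have the unique solution $2i_j=t_j-t_{j+1}+\dots+t_{j+k-1}$, which is integral exactly when $\sum_jt_j$ is even. Hence
\[
\Tr X^k=N^{-k/2}\sum_{t_1,\dots,t_k}\one\Big\{\sum_jt_j\text{ even}\Big\}\,\one\{1\le i_j\le N\text{ for all }j\}\,x_{t_1}\cdots x_{t_k}.
\]
Group equal labels into blocks, and split the power of the input in each block into its mean and its centered part. A term with $e$ centered blocks and $e'$ averaged blocks has $L^2$ norm $O(N^{e/2+e'-k/2})$. It is negligible unless the centered blocks are singletons and the averaged blocks are pairs. Up to $o(1)$ in $L^2$, we are left with
\[
\sum_{e\text{ odd}}N^{-e/2}\sum_{t_1,\dots,t_e\text{ distinct}}\one\Big\{\sum_jt_j\text{ even}\Big\}\,K_{e,N}(t/N)\,x_{t_1}\cdots x_{t_e}.
\]
The kernels $K_{e,N}$ are Riemann sums for volumes of sections of finitely many polytopes. Viewed as step functions, they converge boundedly and almost everywhere on $[0,2]^e$, hence in $L^2$.

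Approximate the limit kernels in $L^2$ by combinations of indicators of products of disjoint intervals. The sum becomes a fixed polynomial in finitely many normalized sums of inputs, each taken over the even or the odd labels in an interval. These converge jointly by the classical CLT. This proves convergence to a sum of multiple integrals for white noise on $[0,2]\times\{\text{even},\text{odd}\}$.

The kernel of degree $k$ is non-negative and non-zero. A Wiener polynomial of exact degree $k$ has tails at least $\exp(-Cy^{2/k})$ for large $y$ \cite[Theorem 6.12]{Jan}. So the limit is not Gaussian.
\end{proof}

\subsection{Band and block patterned matrices}

In this subsection the inputs have four moments and are not supported on two points. The test function has a Lipschitz derivative, with $yf'(y)>0$ for $y\ne0$. Let $\Delta$ be a band $\{|i-j|\le w\}$ or an anti-band $\{|i+j-N-1|\le w\}$, where $w\to\infty$ at any rate, and take $b=\min(2w+1,N)$. Up to constants, the parameters are as follows.

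\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Pattern & $d$ & $m$ & $s^2$\\
\hline
Band or anti-band Wigner & $Nb$ & $1$ & $N/b$\\
Band Toeplitz, anti-band Hankel & $b$ & $N$ & $N^2/b$\\
Anti-band Toeplitz, band Hankel & $N$ & $b$ & $N$\\
\hline
\end{tabular}
\end{center}

In each row $dm=O(Nb)$. By Theorems \ref{thm:rough} and \ref{thm:normal}, the variance is of exact order $s^2$, and $F^\circ/\sigma\stackrel{d}{\to}N(0,1)$ if $f$ is even or $m=o(N)$. For band Wigner matrices, earlier CLTs are in \cite{AZ,Shc}; see also \cite{AJS} for general variance profiles. The anti-band Wigner case is listed as unknown in \cite[Table 1]{KMS}.

Now take a block matrix with link function $(L_1,L_2)$, where each $L_i$ is a full Wigner, Toeplitz, Hankel or circulant-type pattern. The parameters $N$, $b$, $d$ and $m$ multiply, so $dm=O(Nb)$ still holds. The same conclusions follow however the two sizes grow. This includes block Wigner matrices with a growing number of blocks, and block Toeplitz matrices with growing Wigner blocks. In both cases $m=o(N)$, so $f$ need not be even.

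\subsection{Shrinking test functions}

Theorem \ref{thm:main} needs no upper bound on the variance, so it also applies below the global scale. Let $b=N$ and $d=O(N)$. Suppose $x_\ast$ has eight moments and is not supported on two points. Consider the smoothed counting function given by $f(y)=\chi((y-E)/\eta)$, where $\chi'\in C_c^\infty$ and $\eta\le1$.

Here $\|f\|_*=O(\eta^{-4})$, and by \eqref{eq:taylor} the error in \eqref{eq:lower} is $O(\sqrt N\eta^{-4})$. Suppose that $\eta N^{1/8}\to\infty$ and that \eqref{eq:virial} holds. For increasing $\chi$, $E\ne0$ and $\eta\to0$, the latter says that the mean spectral density at $E$, smoothed on the scale $\eta$, stays bounded below. Then $\sigma\ge c\sqrt N$, and conclusions (i) and (ii) of Theorem \ref{thm:main} hold for every such pattern.

\end{document}
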